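# A metric characterisation of Lipschitz-free spaces with octahedral bidual

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langemets and Rueda Zoca proved that $\mathrm{Lip}_0(M)$ has the symmetric strong diameter two property (SSD2P), and hence that $\mathcal F(M)^{**}$ is octahedral, whenever $M$ is unbounded or not uniformly discrete. We give a necessary and sufficient metric condition for each of these two conclusions. Under their hypothesis, we prove the SSD2P for $\mathrm{Lip}_0(M,X)$ and all its even duals, for every Banach space $X\ne\{0\}$. For stable metric spaces, we show that octahedrality of $\mathcal F(M)$ passes to all even duals. Finally, we construct a Lipschitz space with the SSD2P whose bidual fails even the strong diameter two property.

## 1. Introduction

Banach spaces are real, and $M$ is a pointed metric space with at least two points. When convenient, we identify $\mathrm{Lip}_0(M,X)$ with the Lipschitz maps $M\to X$ modulo constants. Recall that $\mathcal F(M)^*=\mathrm{Lip}_0(M)$ and $(\mathcal F(M)\widehat\otimes_\pi Y)^*=\mathrm{Lip}_0(M,Y^*)$. The *even duals* of $E$ are $E,E^{**},E^{(4)},\dots$

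A Banach space $E$ has the *strong diameter two property* (SD2P) if every convex combination of slices of $B_E$ has diameter $2$. It has the *SSD2P* if, for all slices $S_1,\dots,S_n$ and every $\varepsilon>0$, there are $g_i\in S_i$ and $h$ with $\|h\|>1-\varepsilon$ and $g_i\pm h\in S_i$ for all $i$. The $w^*$ versions use $w^*$-slices.

The SSD2P implies the SD2P. By [BLR], $E$ has the SD2P if and only if $E^*$ is octahedral, and $E$ is octahedral if and only if $E^*$ has the $w^*$-SD2P.

For a symmetric function $\rho:M\times M\to[0,\infty)$, a number $0<\varepsilon<1$ and points $u\neq v$, consider the inequalities

$$(1-\varepsilon)\big(\rho(x,y)+d(u,v)\big)\le d(x,u)+d(y,v),\tag{T1}$$

$$(1-\varepsilon)\big(\rho(x,y)+\rho(z,w)+2d(u,v)\big)\le d(x,u)+d(y,u)+d(z,v)+d(w,v).\tag{T2}$$

We call $(u,v,A)$ a **$(\rho,\varepsilon)$-trapezoid** if $u,v\in A\subsetneq M$, $u\ne v$, and (T1) holds for all $x,y\notin A$. It is **strong** if also (T2) holds for all $x,y,z,w\notin A$. Throughout, square brackets give a second, parallel version of a statement.

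### Previously known results

1. Langemets and Rueda Zoca [LR, Theorems 2.2 and 2.6] proved that $\mathrm{Lip}_0(M)$ has the SSD2P if $M$ is unbounded or not uniformly discrete. They proved the same for $\mathrm{Lip}_0(M,X)$ when $(M,X)$ has the contraction-extension property.

2. For the same $M$ and without the extension property, Medina and Rueda Zoca [MR] proved that $\mathcal F(M)\widehat\otimes_\pi Y$ is octahedral. They obtained octahedrality of its bidual when $M$ has infinitely many cluster points.

3. The space $M$ has the *long trapezoid property* LTP [the *strong* version SLTP] if, for every finite subset and every $\varepsilon$, some $u\ne v$ satisfy (T1) [and (T2)] on that subset with $\rho=d$. The LTP is equivalent to octahedrality of $\mathcal F(M)$ (Procházka and Rueda Zoca [PR]). The SLTP is equivalent to the $w^*$-SSD2P of $\mathrm{Lip}_0(M)$ (Ostrak [Os]).

4. Haller, Ostrak and Põldvere [HOP] showed that $\mathrm{Lip}_0(M)$ has the SD2P [SSD2P] if, for every $\varepsilon$, there is a sequence of [strong] $(d,\varepsilon)$-trapezoids with pairwise disjoint sets $A$. The strong condition holds if $M$ is unbounded or not uniformly discrete [HOP, Proposition 2.4].

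5. Haller, Kaasik and Ostrak [HKO1, Theorems 2.4 and 2.6] found a weaker sufficient condition for the SD2P [SSD2P], called the FLTP [FSLTP]. It reads as follows. Given $\varepsilon>0$, functions $f_1,\dots,f_n\in B_{\mathrm{Lip}_0(M)}$, and a finite nonnegative finitely additive measure $\mu$ on $\{(x,y):x\ne y\}$, there are $A\subset M$ and distinct $u,v\in A$ such that:
   - $\mu\{(x,y):x\in A\text{ or }y\in A\}<\varepsilon$;
   - (T1) [and (T2)] hold outside $A$, for all $i,j$, with $f_i(x)-f_i(y)$ and $f_j(z)-f_j(w)$ in place of $\rho(x,y)$ and $\rho(z,w)$.

   They deduced the SSD2P for infinite subsets of $\ell_1$. They also showed that octahedrality of $\mathcal F(M)$ does not pass to $\mathcal F(M)^{**}$ in general.

6. The same authors [HKO2, Propositions 3.5 and 3.6] characterised the SD2P in terms of optimal finitely additive measures representing elements of $\mathrm{Lip}_0(M)^*$.

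These papers leave open whether the FLTP is necessary for the SD2P [HKO2, remark after Proposition 3.6], and whether the diameter two properties have metric descriptions [HKO1, Question 5.3].

### New results

For a finite partition $\mathcal P$ of $M$, let $P_x$ be the cell containing $x$, and put
$$d_{\mathcal P}(x,y)=\inf\{d(x',y'):x'\in P_x,\ y'\in P_y\}.$$
A list of trapezoids $(u_k,v_k,A_k)_{k=1}^N$, with $N\geq1$ and repetitions allowed, is **$\varepsilon$-sparse** if every point of $M$ lies in $A_k$ for at most $\varepsilon N$ indices $k$.

**Definition.** $M$ has the **partition LTP** [**partition SLTP**] if, for every finite partition $\mathcal P$ and every $0<\varepsilon<1$, there is an $\varepsilon$-sparse list of [strong] $(d_{\mathcal P},\varepsilon)$-trapezoids.

This definition involves only points, subsets and distances.

**Theorem A.** *For every $M$, the following are equivalent:*

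*(a) $\mathrm{Lip}_0(M)$ has the SD2P [SSD2P];*

*(b) $M$ has the partition LTP [partition SLTP];*

*(c) $M$ has the FLTP [FSLTP].*

*In particular, $\mathcal F(M)^{**}$ is octahedral if and only if $M$ has the partition LTP.*

This answers the question in [HKO2]. It also answers [HKO1, Question 5.3] for the SD2P and the SSD2P. We do not treat the weaker diameter two properties.

**Theorem B.** *Let $M$ be unbounded or not uniformly discrete. For every Banach space $X\ne\{0\}$, the space $\mathrm{Lip}_0(M,X)$ and all its even duals have the SSD2P. Hence, for every $Y\ne\{0\}$, all even duals of $\mathcal F(M)\widehat\otimes_\pi Y$ are octahedral.*

This contains results 1 and 2. It removes both the extension hypothesis and the hypothesis on cluster points.

A metric space is *stable* if $\lim_m\lim_n d(x_m,y_n)=\lim_n\lim_m d(x_m,y_n)$ for all bounded sequences for which both iterated limits exist. Every subset of $L_p$, $1\le p<\infty$, is stable [KM].

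**Theorem C.** *Let $M$ be stable. If $\mathcal F(M)$ is octahedral, then so are all its even duals. If $\mathrm{Lip}_0(M)$ has the $w^*$-SSD2P, then it and all its even duals have the SSD2P.*

Thus [LR, Problem 1.1], which has a negative answer in general, has a positive answer for stable spaces.

Our last theorem shows that neither higher duals nor vector targets can be added to Theorem A.

**Theorem D.**

1. *There is a countable $M$, with nonzero distances in $\{1,2,3,4\}$, such that $\mathrm{Lip}_0(M)$ has the SSD2P and $\mathrm{Lip}_0(M)^{**}$ fails the SD2P. Thus $\mathcal F(M)^{**}$ is octahedral and $\mathcal F(M)^{(4)}$ is not.*
2. *Let $M$ be an infinite set with the $0$–$1$ metric, so that $\mathrm{Lip}_0(M)$ has the SSD2P by [LR, Proposition 2.8]. There is a finite-dimensional $X\neq\{0\}$ such that $\mathrm{Lip}_0(M,X)$ fails the $w^*$-SD2P.*

Part 1 answers a question of Abrahamsen and Lima [HKO1, Question 5.1]: the SSD2P need not pass from a Banach space to its bidual. Part 2 shows that a projective tensor product with one octahedral factor need not be octahedral. This was asked in [LLR, Question 4.4] and is recorded as open in [MR].

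## 2. An averaging criterion

We use two properties of a Banach space $E$. They are uniform variants of the convex-hull description of the SD2P in [MVR].

**(U)** For every $\varepsilon>0$ there are $m_1,\dots,m_N\in B_{E^*}$ such that every $f\in B_E$ admits $g_1,\dots,g_N\in B_E$ with $m_k(g_k)\ge1-\varepsilon$ and $\|f-\frac1N\sum_k g_k\|\le\varepsilon$.

**(SU)** For every $\varepsilon>0$ there are $h_1,\dots,h_N\in E$ with $\|h_k\|\ge1-\varepsilon$ such that every $f\in B_E$ admits $g_1,\dots,g_N\in E$ with $\|g_k\pm h_k\|\le1$ and $\|f-\frac1N\sum_k g_k\|\le\varepsilon$.

**Lemma 2.1.** *If $E$ has (U) [(SU)], then all even duals of $E$ have the SD2P [SSD2P].*

*Proof.* Both properties pass to $E^{**}$ with the same $m_k$ or $h_k$. Indeed, approximate $f\in B_{E^{**}}$ weak$^*$ by a net in $B_E$, and pass to a subnet along which the associated $g_1,\dots,g_N$ converge weak$^*$. All the required inequalities persist in the limit. So it suffices to prove the conclusion for $E$.

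Consider slices $S_i=\{f\in B_E:F_i(f)>1-\alpha\}$, $i\le n$, with $\|F_i\|=1$. Let $4n\varepsilon<\alpha$. Choose $f_i\in B_E$ with $F_i(f_i)>1-\varepsilon$, and let $g_{i,k}\in B_E$ be associated with $f_i$. Then
$$\frac1N\sum_{k}\sum_i\big(1-F_i(g_{i,k})\big)\le2n\varepsilon .$$
All terms are nonnegative, so some $k$ satisfies $F_i(g_{i,k})\ge1-2n\varepsilon$ for every $i$.

Under (SU), it follows that $|F_i(h_k)|\le 2n\varepsilon$. Hence $g_{i,k}\pm h_k\in S_i$, which gives the SSD2P.

Under (U), apply the argument to the $2n$ slices $\pm S_i$, with $\varepsilon$ small enough. We obtain $m\in B_{E^*}$ and $g_i,g_i'\in S_i$ with $m(g_i)\ge1-\varepsilon$ and $m(g_i')\le-1+\varepsilon$. So every convex combination of the $S_i$ has diameter at least $2-2\varepsilon$. ∎

## 3. Proof of Theorem B

We verify (SU). Radial cut-offs were used as a substitute for extension theorems in [MR]. We use a logarithmic cut-off that changes a map only on an annulus.

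Fix $0<\delta<1/2$. Put $I=[\delta^2,2/\delta]$ and $L=(1+\delta)/(1-\delta)$. Define $\varphi,\psi:[0,\infty)\to[0,1]$ by $\varphi(0)=1$ and
$$\varphi(t)=\min\{1,\ \delta\,\mathrm{dist}(\log t,\log I)\}\quad(t>0),\qquad \psi(t)=(1-\delta-|t-1|)_+ .$$
Then $\varphi=0$ on $I$, and $\varphi=1$ outside $(1/K,K)$ for some $K=K(\delta)>1$. Since $t\log(s/t)\le s-t$,
$$t\,|\varphi(s)-\varphi(t)|\le\delta(s-t)\qquad(0\le t\le s).\tag{3.1}$$
The function $\psi$ is $1$-Lipschitz, vanishes outside $(\delta,2)\subset I$, and satisfies $\psi(t)\le t$.

Fix $e\in S_X$. Given $p\ne q$ in $M$, put $r=d(p,q)$ and $t_x=d(p,x)/r$. Define
$$Tf(x)=f(p)+\varphi(t_x)\big(f(x)-f(p)\big),\qquad h(x)=r\psi(t_x)e .$$
Evaluating at $p$ and $q$ gives $\|h\|\ge1-\delta$. The map $Tf-f$ vanishes outside the annulus
$$A(p,q)=\{x:r/K<d(p,x)<Kr\}.$$

**Step 1: $\|Tf\pm h\|\le L$ whenever $\|f\|\le1$.** We may assume $f(p)=0$. Take $x,y$ with $t_x\le t_y$, and note that $r(t_y-t_x)\le d(x,y)$.

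- If $t_x,t_y\in I$, then $Tf(x)=Tf(y)=0$, and $h$ is $1$-Lipschitz.
- If $t_x,t_y\notin(\delta,2)$, then $h(x)=h(y)=0$. By (3.1),
$$\|Tf(y)-Tf(x)\|\le\varphi(t_y)\|f(y)-f(x)\|+|\varphi(t_y)-\varphi(t_x)|\,rt_x\le(1+\delta)d(x,y).$$
- Otherwise, one of $t_x,t_y$ is in $(\delta,2)$ and the other is outside $I$, so $t_x\le\delta t_y$. Since $\varphi\psi=0$, we have $\|(Tf\pm h)(z)\|\le rt_z$ for every $z$. The increment between $x$ and $y$ therefore has norm at most $r(t_x+t_y)\le Lr(t_y-t_x)\le Ld(x,y)$.

**Step 2: for every $N$ there are $N$ pairwise disjoint annuli $A(p_k,q_k)$.** Completing $M$ does not change $\mathrm{Lip}_0(M,X)$, so assume that $M$ is complete.

If $M$ is unbounded or has a non-isolated point, there are $p$ and $q_1,\dots,q_N\ne p$ with $d(p,q_{k+1})>K^2d(p,q_k)$. Take $p_k=p$.

Otherwise, choose $p_n\ne q_n$ with $d(p_n,q_n)\to0$. The sequence $(p_n)$ has no Cauchy subsequence, because its limit would be non-isolated. So it has a $\theta$-separated subsequence for some $\theta>0$. Take $N$ terms of this subsequence with $Kd(p_n,q_n)<\theta/2$.

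**Step 3: averaging.** Let $T_k,h_k$ correspond to these annuli, and let $\|f\|\le 1$. For any $x,y$, at most two of the maps $T_kf-f$ are nonzero on $\{x,y\}$. Each has Lipschitz constant at most $L+1$. Hence $\|\sum_k(T_kf-f)\|\le2(L+1)$.

The maps $g_k=T_kf/L$ therefore satisfy
$$\|g_k\pm h_k/L\|\le1,\qquad\Big\|f-\frac1N\sum_kg_k\Big\|\le\frac{2(L+1)}N+L-1 .$$
Also $\|h_k/L\|\ge(1-\delta)/L$, and $h_k$ does not depend on $f$. Taking $\delta$ small and $N$ large proves (SU). Lemma 2.1 gives the first assertion. The second follows by taking $X=Y^*$ and using [BLR]. ∎

## 4. Proof of Theorem A

Suppose first that $M$ is unbounded or not uniformly discrete. By result 4, there are arbitrarily long lists of strong $(d,\varepsilon)$-trapezoids with disjoint sets. Since $d_{\mathcal P}\le d$, this gives the partition SLTP. It also gives the FSLTP, because each pair $(x,y)$ meets at most two of the sets. Together with result 1, all the conditions of Theorem A hold.

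For the rest of this section, assume after rescaling that
$$1\le d(x,y)\le D\qquad(x\ne y).\tag{4.1}$$
Write $E=\mathrm{Lip}_0(M)$. A *measure* on $M$ means a finite, nonnegative, finitely additive measure on all subsets of $M$. Equivalently, it is a positive functional on $\ell_\infty(M)$.

The difficulty in proving necessity is that weakly close functions need not be close in measure. The following variant of Bourgain's lemma on convex combinations of slices overcomes it.

**Lemma 4.1.** *Let $J$ be a bounded operator from a Banach space $Z$ into a Hilbert space, let $f\in B_Z$, and let $\tau>0$. There is a convex combination $C$ of slices of $B_Z$ such that $\|Jg-Jf\|<\tau$ for all $g\in C$.*

*Proof.* The set $K=\overline{J(B_Z)}$ is closed, bounded and convex in a Hilbert space. It is therefore the closed convex hull of its denting points [Ph]. Choose denting points $z_j$ and convex weights $\lambda_j$ with $\|Jf-\sum_j\lambda_jz_j\|<\tau/2$. Choose open half-spaces $H_j\ni z_j$ with $\mathrm{diam}(K\cap H_j)<\tau/2$. Each set $B_Z\cap J^{-1}(H_j)$ is nonempty, so it contains a slice $S_j$. Take $C=\sum_j\lambda_jS_j$. ∎

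Call a pseudometric $\rho$ on $M$ **[strongly] admissible** if the following holds. For every measure $\mu$ and every $\eta>0$, there are $u\ne v$ and $A\subset M$ with $\mu(A)<\eta$ such that (A1) [and (A2)] hold for all $x,y,z,w\notin A$:

$$\rho(x,y)+d(u,v)\le d(x,u)+d(y,v)+\eta,\tag{A1}$$

$$\rho(x,y)+\rho(z,w)+2d(u,v)\le d(x,u)+d(y,u)+d(z,v)+d(w,v)+\eta.\tag{A2}$$

Here $u$ and $v$ need not belong to $A$. Both conditions are unchanged when $u$ and $v$ are interchanged.

**Proposition 4.2.** *Suppose that $E$ has the SD2P [SSD2P], and let $f_1,\dots,f_n\in B_E$. Then $\rho(x,y)=\max_i|f_i(x)-f_i(y)|$ is [strongly] admissible.*

*Proof.* We may assume that the family $(f_i)$ is closed under change of sign. Fix a measure $\mu$ and a small $\tau>0$.

The seminorm $(\int f^2\,d\mu)^{1/2}$ is Hilbertian and is at most $D\mu(M)^{1/2}\|f\|$. By Lemma 4.1, there are convex combinations of slices $C_i$ such that
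$$\int(g-f_i)^2\,d\mu<\tau^2\qquad(g\in C_i).\tag{4.2}$$
We now choose $g_i^+,g_i^-\in C_i$ and $u\ne v$ such that
$$g_i^+(u)-g_i^+(v)\ge(1-2\tau)d(u,v)\qquad\text{for all }i.\tag{4.3}$$

*SD2P case.* The set $\frac1n\sum_iC_i$ has diameter $2$, so it contains an element $\frac1n\sum_i g_i^+$ of norm greater than $1-\tau/n$. Choose $(u,v)$ at which its difference quotient exceeds $1-\tau/n$. Each $g_i^+$ is $1$-Lipschitz, so (4.3) follows. Put $g_i^-=g_i^+$.

*SSD2P case.* Apply the SSD2P to all the slices occurring in $C_1,\dots,C_n$, and take the corresponding convex combinations. This gives $g_i$ and $h$ with $\|h\|>1-\tau$ and $g_i^\pm:=g_i\pm h\in C_i$. Choose $u\ne v$ with $h(u)-h(v)>(1-\tau)d(u,v)$. Since $\|g_i\pm h\|\le1$, we have $|g_i(u)-g_i(v)|\le\tau d(u,v)$. This gives (4.3).

In both cases, let $A$ be the set of $x$ such that $|g_i^\pm(x)-f_i(x)|>\sqrt\tau$ for some $i$ and some sign. By (4.2) and Chebyshev's inequality, $\mu(A)\le2n\tau$. For $x,y\notin A$,
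$$\begin{aligned}f_i(y)-f_i(x)+(1-2\tau)d(u,v)&\le\big(g_i^+(u)-g_i^+(x)\big)+\big(g_i^+(y)-g_i^+(v)\big)+2\sqrt\tau\\&\le d(x,u)+d(y,v)+2\sqrt\tau .\end{aligned}$$
Maximising over $i$ gives (A1) with error $2\sqrt\tau+2\tau D$.

In the SSD2P case we also have $g_i^+-g_i^-=2h$. Hence, for $x,y\notin A$,
$$\begin{aligned}f_i(y)-f_i(x)+2h(u)&\le\big(g_i^+(u)-g_i^+(x)\big)+\big(g_i^-(y)-g_i^-(u)\big)+2\sqrt\tau\\&\le d(x,u)+d(y,u)+2\sqrt\tau .\end{aligned}$$
Interchanging the signs gives, for $z,w\notin A$,
$$f_j(w)-f_j(z)-2h(v)\le d(z,v)+d(w,v)+2\sqrt\tau .$$
Adding these and maximising over $i,j$ gives (A2) with error $4\sqrt\tau+2\tau D$. Taking $\tau$ small completes the proof. ∎

The next result eliminates the measures.

**Proposition 4.3.** *Let $\rho$ be a [strongly] admissible pseudometric, and let $0<\varepsilon<1$. Then there is an $\varepsilon$-sparse list of [strong] $(\rho,\varepsilon)$-trapezoids.*

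*Proof.* **Step 1.** We show that every probability measure $\mu$ admits a [strong] $(\rho,\varepsilon)$-trapezoid whose set has measure less than $\varepsilon$.

Put $\eta=\varepsilon/4$. The left sides of (A1) and (A2) are at least $1$. So these inequalities, with error at most $4\eta$, imply (T1) and (T2) respectively.

Let $H=\{x:\mu(\{x\})\ge\eta\}$, which is a finite set. Given a finite set $K\supset H$, apply admissibility to the measure $\mu+\sum_{x\in K}\delta_x$. We obtain $u,v,A$ with $\mu(A)<\eta$ and $A\cap K=\emptyset$. If $u,v\notin H$, then $(u,v,A\cup\{u,v\})$ is the required trapezoid.

Otherwise we may assume $u\in H$. Then $u\notin A$, and (A1) with $x=u$ gives
$$\rho(u,y)+d(u,v)\le d(y,v)+\eta\qquad(y\notin A).\tag{4.4}$$
This inequality fails for $y=v$. Hence $v\in A$, and so $v\notin K$.

Start with $K=H$ and repeat the construction, each time adding $v$ to $K$. Within $|H|+1$ rounds, either we finish as above, or two rounds give triples $(u,v,A)$ and $(u,v',A')$ satisfying (4.4) with the same $u$ and with $v\ne v'$.

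In the latter case, use $d(v,v')\le d(u,v)+d(u,v')$ and the triangle inequality for $\rho$ through $u$. For $x,y,z,w\notin A\cup A'$, adding instances of (4.4) gives
$$\rho(x,y)+d(v,v')\le d(x,v)+d(y,v')+2\eta,$$
$$\rho(x,y)+\rho(z,w)+2d(v,v')\le d(x,v)+d(y,v)+d(z,v')+d(w,v')+4\eta .$$
So $(v,v',A\cup A')$ is the required trapezoid. In both cases its set is a proper subset of $M$, because it has measure less than $1$.

**Step 2.** We use the separation argument of Kelley [Ke]. Let $\mathcal A$ be the family of sets occurring in [strong] $(\rho,\varepsilon)$-trapezoids. Let $O=\{\phi\in\ell_\infty(M):\sup\phi<\varepsilon\}$, which is open and convex.

Suppose that $\mathrm{conv}\{1_A:A\in\mathcal A\}$ misses $O$. Then there is a nonzero functional $\mu$ with $\mu(\phi)\le\mu(1_A)$ for all $\phi\in O$ and $A\in\mathcal A$. It is positive, because $O$ contains all nonpositive functions. After normalisation, it is a probability measure with $\mu(A)\ge\varepsilon$ for all $A\in\mathcal A$. This contradicts Step 1.

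Hence some convex combination of the $1_A$ lies in $O$. Since $O$ is open, we may take its weights to be rational. Repeating trapezoids according to these weights gives an $\varepsilon$-sparse list. ∎

**(a)⇒(b).** Given $\mathcal P$, put $\rho(x,y)=\max_{P\in\mathcal P}|d(x,P)-d(y,P)|$. Apply Proposition 4.2 to the functions $d(\cdot,P)-d(0,P)$, and then apply Proposition 4.3. This gives an $\varepsilon$-sparse list of [strong] $(\rho,\varepsilon)$-trapezoids. Since $\rho(x,y)\ge d(y,P_x)\ge d_{\mathcal P}(x,y)$, they are also [strong] $(d_{\mathcal P},\varepsilon)$-trapezoids.

**(b)⇒(c).** Let $\mu$, $\varepsilon\in(0,1)$ and $f_1,\dots,f_n$ be as in result 5. Choose $\eta>0$ with $(1-\varepsilon)(1+2\eta)\le1-\eta$ and $2\eta\|\mu\|<\varepsilon$.

The $f_i$ are bounded, so there is a finite partition $\mathcal P$ on whose cells each $f_i$ oscillates by at most $\eta$. For all $x,y$ and all $u\ne v$,
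$$f_i(x)-f_i(y)\le d_{\mathcal P}(x,y)+2\eta\le d_{\mathcal P}(x,y)+2\eta\,d(u,v).$$
Thus every [strong] $(d_{\mathcal P},\eta)$-trapezoid satisfies the inequalities required by the FLTP [FSLTP].

Take an $\eta$-sparse list of $N$ such trapezoids. Each pair $(x,y)$ meets $A_k$ for at most $2\eta N$ indices $k$. Integrating, we find $k$ with
$$\mu\{(x,y):x\in A_k\text{ or }y\in A_k\}\le2\eta\|\mu\|<\varepsilon .$$

**(c)⇒(a).** This is result 5. ∎

## 5. Proof of Theorem C

By Theorem B, we may again assume (4.1). The construction in the next lemma follows [PR, Os, HOP]. We include it because we need $m_k$ and $h_k$ to be independent of $f$.

**Lemma 5.1.** *Suppose that for every $\varepsilon\in(0,1)$ there is an $\varepsilon$-sparse list of [strong] $(d,\varepsilon)$-trapezoids. Then $\mathrm{Lip}_0(M)$ has (U) [(SU)].*

*Proof.* Let $(u,v,A)$ be one trapezoid of such a list. Let $\|f\|\le1$, and put $f_0=(1-\varepsilon)f$. We construct a $1$-Lipschitz function $g$ equal to $f_0$ outside $A$.

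*For (U).* Put $c=\inf_{x\notin A}(f_0(x)+d(x,u))$ and
$$g(t)=\max\Big\{c-d(u,t),\ \sup_{y\notin A}\big(f_0(y)-d(y,t)\big)\Big\}.$$
Then $g$ is $1$-Lipschitz, $g=f_0$ outside $A$, and $g(u)\ge c$. By (T1), $g(v)\le c-(1-\varepsilon)d(u,v)$. So $m(g)\ge1-\varepsilon$ for $m=(\delta_u-\delta_v)/d(u,v)$.

*For (SU).* Put
$$a_0=\tfrac12\inf_{x,y\notin A}\big(d(x,u)+d(y,u)-(1-\varepsilon)d(x,y)\big)\ge0,$$
and define $b_0$ in the same way with $v$ in place of $u$. By (T2), there are $a\in[0,a_0]$ and $b\in[0,b_0]$ with $a+b=(1-\varepsilon)d(u,v)$. Define
$$h=(a-d(u,\cdot))_+-(b-d(v,\cdot))_+,\qquad\sigma=\min\{(d(u,\cdot)-a)_+,\ (d(v,\cdot)-b)_+\}.$$
The function $h$ does not depend on $f$. Since $h(u)-h(v)=a+b$, we have $\|h\|\ge1-\varepsilon$.

By the choice of $a,b$ and by (T1), $\sigma(x)+\sigma(y)\ge(1-\varepsilon)d(x,y)$ for $x,y\notin A$. So the intervals $[f_0(x)-\sigma(x),f_0(x)+\sigma(x)]$, $x\notin A$, intersect pairwise. They therefore have a common point $c$. Put
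$$g=\max\{c-\sigma,\ \min\{f_0,c+\sigma\}\}.$$
Then $g$ is $1$-Lipschitz and equals $f_0$ outside $A$.

We check that $\|g\pm h\|\le1$. The open balls $B(u,a)$ and $B(v,b)$ are disjoint. On their union, $g=c$, and $h$ is $1$-Lipschitz because $a+b\le d(u,v)$. Outside their union, $h=0$. If $x\in B(u,a)$ and $y$ is outside both balls, then
$$|g(x)-g(y)|+|h(x)-h(y)|\le\sigma(y)+a-d(x,u)\le d(y,u)-d(x,u)\le d(x,y).$$
The case $x\in B(v,b)$ is the same.

*Averaging.* In both cases, $g-f_0$ is $2$-Lipschitz and vanishes on the nonempty set $M\setminus A$. Hence $|g-f_0|\le2D\,1_A$. Carry out the construction for each trapezoid in the list. By sparseness, $\frac1N\sum_kg_k-f_0$ has supremum norm at most $2D\varepsilon$. By (4.1), its Lipschitz norm is at most $4D\varepsilon$. Therefore $\|f-\frac1N\sum_kg_k\|\le(4D+1)\varepsilon$. ∎

By result 3, Proposition 4.3 and Lemmas 5.1 and 2.1, Theorem C now follows from the next lemma.

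**Lemma 5.2.** *If $M$ is stable, satisfies (4.1), and has the LTP [SLTP], then $d$ is [strongly] admissible.*

*Proof.* Grothendieck's criterion [Gr] says that a bounded set $\mathcal K\subset\ell_\infty(M)$ is relatively weakly compact if $\lim_m\lim_n\phi_m(x_n)=\lim_n\lim_m\phi_m(x_n)$ whenever $\phi_m\in\mathcal K$, $x_n\in M$, and both limits exist. By stability, the set
$$W=\{(d(u,\cdot),d(v,\cdot),d(u,v)):u\ne v\}\subset\ell_\infty(M)\times\ell_\infty(M)\times\mathbb R$$
is therefore relatively weakly compact.

The LTP [SLTP] provides a net in $W$, indexed by finite subsets of $M$ and by $\varepsilon\downarrow0$. A weak cluster point $(\phi,\psi,t)$ of this net satisfies, for all $x,y,z,w\in M$,
$$d(x,y)+t\le\phi(x)+\psi(y)\qquad\big[\text{and }\ d(x,y)+d(z,w)+2t\le\phi(x)+\phi(y)+\psi(z)+\psi(w)\big].$$

Every point in the weak closure of a relatively weakly compact subset of a Banach space is the weak limit of a sequence from that subset (Eberlein–Šmulian). Choose such a sequence for $(\phi,\psi,t)$, given by pairs $(u_n,v_n)$. In $\ell_\infty(M)=C(\beta M)$, the functions
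$$e_n=|d(u_n,\cdot)-\phi|+|d(v_n,\cdot)-\psi|$$
are uniformly bounded and tend to $0$ pointwise on $\beta M$.

A measure $\mu$ on $M$ is represented by a Radon measure on $\beta M$. By dominated convergence, $\int e_n\,d\mu\to0$. Given $\eta>0$, take $n$ so large that $A=\{x\in M:e_n(x)>\eta/6\}$ has $\mu(A)<\eta$ and $|d(u_n,v_n)-t|\le\eta/6$. Then $u_n,v_n,A$ satisfy (A1) [and (A2)]. ∎

## 6. Proof of Theorem D

### Part 1

The construction combines the Schreier family with an order pattern of the kind used in [HKO1, Section 3].

Let $\mathcal S$ be the family of nonempty finite sets $s\subset\mathbb N=\{1,2,\dots\}$ with $|s|\le\min s$. Put
$$V=\mathbb N\times\mathcal S,\qquad C=\{c_j:j\in\mathbb N\},\qquad M=\{0,a\}\sqcup V\sqcup C.$$
Define distances between distinct points as follows:

- $d(0,a)=4$, and $d(0,x)=d(a,x)=2$ for $x\in V$;
- $d(0,c_j)=3$, $d(a,c_j)=2$, and $d(c_i,c_j)=1$;
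- $d((k,s),c_j)=2$ if $j\le k$ or $j\in s$, and $3$ otherwise;
- $d((k,s),(l,t))=4$ if $k<\min t$ and $l<\min s$, and $3$ otherwise.

A triangle with at most one vertex in $C$ has all its sides in $[2,4]$. A triangle with exactly two vertices in $C$ has one side equal to $1$ and two sides in $\{2,3\}$. A triangle in $C$ is equilateral. So $d$ is a metric. Let $E=\mathrm{Lip}_0(M)$.

**$E$ has the SSD2P.** We verify the partition SLTP. Given a finite partition $\mathcal P$, choose $m$ so large that:

(i) every cell meeting $C$ contains some $c_l$ with $l\le m$;

(ii) every cell containing some $(k,s)$ with $k>m$ contains points $(l,t)$ with $l$ arbitrarily large.

Put $A_j=\{c_j\}\cup\{(k,s)\in V:j\in s\}$. We claim that for all $i,j>m$, possibly equal,
$$d_{\mathcal P}(x,y)+1\le d(x,c_i)+d(y,c_j)\qquad(x\notin A_i,\ y\notin A_j).\tag{6.1}$$

If $x,y\in C$, the right side is $2$ and (6.1) is clear.

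If $x\in C$ and $y\notin C$, take $c_l\in P_x$ with $l\le m$. Since $l<j$ and $y\notin A_j$, the definition of $d$ gives $d(y,c_l)\le d(y,c_j)$. So (6.1) holds. The case $x\notin C$, $y\in C$ is symmetric.

If $x,y\notin C$, then (6.1) is clear unless $d(x,c_i)=d(y,c_j)=2$. In that case each of $x,y$ is either $a$ or a point $(k,s)$ with $k>m$. If one of them is $a$, then $d(x,y)\le2$. Otherwise write $x=(k,s)$. By (ii), $P_y$ contains some $(l,t)$ with $l\ge\min s$, so $d_{\mathcal P}(x,y)\le3$. This proves (6.1).

It follows that $(c_j,c_{j+1},A_j\cup A_{j+1})$ is a strong $(d_{\mathcal P},\varepsilon)$-trapezoid for every $j>m$ and every $\varepsilon$. Indeed, (T1) follows from (6.1), and (T2) follows by adding two instances of (6.1) with equal indices.

Every $s\in\mathcal S$ satisfies $\sum_{j\in s}1/j\le1$. Consequently, for each $x\in M$,
$$\sum_{j:\ x\in A_j\cup A_{j+1}}\frac1j\le3 .$$
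Choose $R$ with $\sum_{m<j\le R}1/j\ge3/\varepsilon$. For $m<j\le R$, list the $j$-th trapezoid $R!/j$ times. This list is $\varepsilon$-sparse. By Theorem A, $E$ has the SSD2P.

**$E^{**}$ fails the SD2P.** Consider the sets $\{s\in\mathcal S:\min s>n\}$ for $n\in\mathbb N$, and the sets $\{s\in\mathcal S:s\cap J\ne\emptyset\}$ for infinite $J\subset\mathbb N$. They have the finite intersection property: given $n$ and $J_1,\dots,J_r$, form $s$ by picking an element larger than $\max(n,r)$ from each $J_i$.

Let $\mathcal U$ be an ultrafilter on $\mathcal S$ containing all these sets. Define $\beta_k\in E^*$ by
$$\beta_k(f)=\lim_{s\to\mathcal U}f(k,s).$$
Let $Q\subset E^*$ consist of the functionals given by finitely additive probability measures on $C$. It is convex and $w^*$-compact.

*Step 1: $\limsup_k\|\nu-\beta_k\|\le2$ for every $\nu\in Q$.*

Fix $k$, $f\in B_E$ and $\tau>0$. Put $J=\{j:f(c_j)>\beta_k(f)+2+\tau\}$. The set $J$ contains no $j\le k$. It is also finite. Otherwise $\mathcal U$-almost every $s$ would meet $J$, and would therefore satisfy $f(k,s)>\beta_k(f)+\tau$, which is impossible.

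Since $f(c_j)\le\beta_k(f)+3$ for all $j$, we get $(\nu-\beta_k)(f)\le 2+\tau+\sum_{j\in J}\nu(\{c_j\})$. Hence
$$\|\nu-\beta_k\|\le2+\sum_{j>k}\nu(\{c_j\}),$$
and the last sum tends to $0$.

*Step 2: a slice on which $Q-Q$ is small.*

Put $\gamma_k=(\beta_{2k}-\beta_{2k+1})/4\in B_{E^*}$. Let $\Phi\in B_{E^{***}}$ be a $w^*$-cluster point of $(\gamma_k)$.

Define $f_n(k,s)=2(-1)^k$ if $k\le n<\min s$, and let $f_n=0$ at all other points of $M$. Distinct points of its support are at distance $4$. Points of $V$ are at distance at least $2$ from all other points. Hence $f_n\in B_E$.

We have $\gamma_k(f_n)=1$ for $n\ge2k+1$. So a $w^*$-cluster point $G_0\in B_{E^{**}}$ of $(f_n)$ satisfies $G_0(\gamma_k)=1$ for all $k$. Thus $\Phi(G_0)=1$.

Let $\alpha=1/8$, and consider the slice
$$S_1=\{G\in B_{E^{**}}:\Phi(G)>1-\alpha\}.$$
If $G\in S_1$, then $G(\gamma_k)>1-\alpha$ for infinitely many $k$. For $\nu,\nu'\in Q$,
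$$G(\nu-\nu')=G(\nu-\beta_{2k+1})+G(\beta_{2k}-\nu')-4G(\gamma_k).$$
By Step 1 and symmetry in $\nu,\nu'$,
$$|G(F)|\le4\alpha\qquad(G\in S_1,\ F\in K_1:=Q-Q).\tag{6.2}$$

*Step 3: a slice controlling the other pairs.*

Let $K_2$ be the $w^*$-closed convex hull in $E^*$ of the molecules $(\delta_x-\delta_y)/d(x,y)$ with $x,y$ not both in $C$. Consider the slice
$$S_2=\{G\in B_{E^{**}}:G(\delta_a)>4-\alpha\}.$$
Every $f\in S_2\cap E$ satisfies
$$f(a)\in(4-\alpha,4],\qquad f(V)\subset(2-\alpha,2],\qquad f(C)\subset(2-\alpha,3].$$
So two such functions $f,f'$ differ by at most $\alpha$ outside $C$, and by at most $1+\alpha$ on $C$. Distinct points not both in $C$ are at distance at least $2$. Hence $F(f-f')\le\frac12+\alpha$ for all $F\in K_2$.

By Goldstine's theorem, $S_2\cap E$ is $w^*$-dense in $S_2$. Therefore
$$(G-G')(F)\le\tfrac12+\alpha\qquad(G,G'\in S_2,\ F\in K_2).\tag{6.3}$$

*Step 4: the diameter estimate.*

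The set $\mathrm{conv}(K_1\cup K_2)$ is a $w^*$-compact convex subset of $B_{E^*}$ containing all molecules. By the Hahn–Banach theorem, it equals $B_{E^*}$.

Take the difference of two elements of $\frac12(S_1+S_2)$. By (6.2), it is at most $1+4\alpha$ on $K_1$. By (6.3), it is at most $\frac54+\frac\alpha2$ on $K_2$. Thus
$$\mathrm{diam}\,\tfrac12(S_1+S_2)\le\tfrac32,$$
and $E^{**}$ fails the SD2P. ∎

### Part 2

Let $n=100$. Let $Y=\{y\in\mathbb R^n:\sum_i y_i=0\}$, with norm $\|y\|=\frac12\sum_i|y_i|$. Note that $|y_i|\le\|y\|$ for $y\in Y$. Put $X=Y\oplus_2Y$.

Choose distinct points $x_1=0,x_2,\dots,x_n\in M$. Define $f:M\to Y$ by $f(x_i)=e_i-e_1$, and $f=0$ elsewhere. Then $f_1=(f,0)$ and $f_2=(0,f)$ belong to the unit ball $B$ of $\mathrm{Lip}_0(M,X)$. For $j=1,2$, put
$$W_j=\{g\in B:\|g(x_i)-f_j(x_i)\|<1/n\text{ for all }i\le n\}.$$
Each $W_j$ contains a convex combination of $w^*$-slices. This follows from the proof of Lemma 4.1, applied to the $w^*$-continuous finite-rank operator $g\mapsto(g(x_i))_{i\le n}$ with a Euclidean norm on its range.

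Let $g=(g',g'')\in W_1$ and $u\in M$. The coordinates of $g'(u)+e_1$ sum to $1$, so one of them, say the $i$-th, is at most $1/n$. Hence $\|g'(u)-f(x_i)\|\ge1-1/n$. On the other hand, $\|g(u)-f_1(x_i)\|\le1+1/n$. Therefore
$$\|g''(u)\|^2\le(1+1/n)^2-(1-1/n)^2=4/n .$$
So $g''$ has Lipschitz constant at most $4/\sqrt n=2/5$. By symmetry, the same bound holds for the first component of any element of $W_2$.

It follows that both components of any element of $\frac12(W_1+W_2)$ have Lipschitz constant at most $7/10$. This set therefore lies in the ball of radius $7\sqrt2/10<1$, and its diameter is less than $2$. Thus $\mathrm{Lip}_0(M,X)$ fails the $w^*$-SD2P. Equivalently, $\mathcal F(M)\widehat\otimes_\pi X^*$ is not octahedral. ∎
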